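# Attraction rates and degree growth on surfaces in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over $\mathbb C$, the degrees of the iterates of a polynomial map of the plane satisfy a linear recurrence (Favre and Jonsson). So do the attraction rates of a self-map of a normal surface singularity, apart from irrational rotations of cusps (Gignac and Ruggiero). We determine what becomes of these theorems in characteristic $p$. Both are false for every $p$, already for separable maps of the plane. We prove that a recurrence can fail only if the map is finite, its topological degree is the square of its growth rate, and either it rotates a cycle of a dual graph or this degree is a power of $p$. For non-finite germs we prove the convergence to the eigenvaluation expected by Gignac and Ruggiero. The proofs rest on multiplicative properties of inverse intersection matrices.

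**Contents.** 1. Introduction. 2. A reminder on valuation spaces and dual divisors. 3. Endomorphisms and the angular distance. 4. Generalities on non-expanding maps. 5. The growth of iterates. 6. Wild examples and perspectives.

## 1. Introduction

Favre and Jonsson established the following fact in [FJ11]:

> *For every polynomial map $f:\mathbb C^2\to\mathbb C^2$, the degrees of the iterates $f^n$ obey a linear recurrence with integer coefficients.*

Its local counterpart is due to Gignac and Ruggiero, for smooth germs in [GR14] and in general in [GR21]. Let $f$ be a dominant non-invertible self-map of a complex normal surface singularity with maximal ideal $\mathfrak m$, and let $\nu$ be a quasimonomial valuation. Then:

> *The attraction rates $\nu(f^{n*}\mathfrak m)$ eventually obey a linear recurrence with integer coefficients, unless $f$ is a finite map of a cusp which rotates its cycle irrationally.*

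These works use the Jacobian formula for log discrepancies. The singular case also uses Wahl's theorem [Wa90] that a singularity with a non-invertible finite self-map is log canonical. Neither tool survives in characteristic $p$. Gignac and Ruggiero discuss this at the end of [GR21]. They note that their arguments still apply to non-finite germs whose eigenvaluation is not quasimonomial, they expect the remaining non-finite germs to behave as over $\mathbb C$, and they point out that wild ramification creates new phenomena for finite germs.

We first confirm their expectation (see Corollary 11):

> *In any characteristic, a quasimonomial eigenvaluation of a non-finite germ attracts every quasimonomial valuation exponentially fast.*

For finite maps, both recurrence theorems fail (see Theorem 18):

> *Work in characteristic $p$, and let $n_p$ be the largest power of $p$ dividing $n$. Set*
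> $$f_\pm(x,y)=(x^p,\ y^p+x^{p-1}y+x^{p\pm1}).$$
> *Then $f_+^n$ has degree $p^n+p^{\,n-n_p}$, and $f_-^n$ has order $p^n-p^{\,n-n_p}$ at the origin. The generating series of both sequences have a natural boundary. There are separable examples of the same kind for every $p$.*

Our main result confines all the failures (see Theorem 16). Denote by $\lambda$ the exponential growth rate of the sequence $(a_n)$ of degrees or of attraction rates.

> *Let $f$ be a dominant non-invertible self-map of $\mathbb A^2$ or of a normal surface singularity. If $(a_n)$ obeys no integral linear recurrence, then $f$ is finite of topological degree $\lambda^2$. Moreover, either $f$ rotates irrationally a cycle of a dual graph, or $\lambda^2$ is a power of the characteristic and $a_n/\lambda^n$ is asymptotically limit periodic.*

In particular, the theorem of Favre and Jonsson holds in characteristic $p$ whenever the topological degree is not a power of $p$.

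Eigenvaluations over arbitrary fields were constructed by Jonsson [Jo15] for the plane, and by Abboud [Ab23] for affine surfaces when $\lambda^2$ exceeds the topological degree. Regular local rings are also the subject of a recent preprint of Shibata [Sh26]. We have not compared its statements with ours in the case of smooth germs.

We make no use of differential forms. We work instead with the entries of the inverse intersection matrix. They are multiplicative along the geodesics of a dual tree [GGP18] and supermultiplicative in general [GR21], so they define a distance which $f$ does not expand. Once the orbits of non-expanding maps are understood, the characteristic enters at a single place, through the equation $(w-1)^\Lambda=w^\Lambda-1$.

Section 2 gathers the known facts which we need. Section 3 studies when $f$ preserves a distance, and Section 4 describes the orbits of non-expanding maps. The main theorem is proved in Section 5. Section 6 contains the counterexamples and some questions.

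## 2. A reminder on valuation spaces and dual divisors

In this section we fix a common language for singularities and for the affine plane. The ground field $k$ is algebraically closed, of characteristic $p\ge0$.

### 2.1. The two settings

**Definition 1.** We consider one of the following situations.

- **Local setting.** $R$ is a complete normal noetherian local $k$-algebra of dimension $2$, with residue field $k$. A **model** is a good resolution dominating the blow-up of $\mathfrak m$, and its **boundary** is the exceptional locus. We denote by $H$ the divisor defined by $\mathfrak m$, and set $R^\circ=\mathfrak m\setminus\{0\}$ and $\varepsilon=-1$.
- **Affine setting.** $R=k[x,y]$. A **model** is obtained from $\mathbb P^2$ by blowing up points at infinity, and its **boundary** is the complement of $\mathbb A^2$. We denote by $H$ the pull-back of the line at infinity, and set $R^\circ=R\setminus k$ and $\varepsilon=1$.

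The map $f$ is given by an injective, non-surjective $k$-algebra homomorphism $f^*:R\to R$, local in the first setting. It is **finite** if $R$ is finite over $f^*R$. If $f$ is finite or the setting is affine, its **topological degree** is $\delta=[K:f^*K]$, where $K=\operatorname{Frac}R$.

Divisors are identified with their pull-backs to higher models. For every model $X$, the map $f$ lifts to a morphism $X'\to X$ from another model. Hence $f^*D$ is defined for every divisor $D$ on $X$. A non-finite germ **contracts** some irreducible curve to the closed point.

By a *valuation* we mean a real valuation of $K$, trivial on $k$ and centered on the boundary. Its value $\nu(D)$ on a divisor is its value on a local equation of $D$ at the center. Up to scaling, the monomial valuations at the nodes of the boundary of $X$ form the dual graph $\Gamma_X$. The points of these graphs are called **quasimonomial**, and they are either divisorial or irrational. The retraction $r_X\nu$ is the monomial valuation which agrees with $\nu$ on the boundary divisors of $X$.

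The points of $\mathcal V=\varprojlim\Gamma_X$ are the semivaluations up to scaling, and we use the same letter for a semivaluation and its class. A point which is not quasimonomial is infinitely singular or attached to a curve. It is centered at a smooth point of the boundary on arbitrarily high models.

Convergence $\nu_n\to\xi$ in $\mathcal V$ is called **weak**. It means that $\nu_n(g)/\nu_n(H)\to\xi(g)/\xi(H)$ for all $g\in R$. It implies that, on each model, the center of $\nu_n$ eventually lies in the closure of the center of $\xi$.

We say that $\mu$ **separates** $\nu$ from $\xi$ if every path from $\nu$ to $\xi$ in $\mathcal V$ contains $\mu$, possibly as an endpoint.

### 2.2. The angular distance

The intersection form on the boundary components $E$ of a model is non-degenerate. Let $(\check E)$ be the dual basis. The **bracket** $\langle\nu,\mu\rangle$ is the limit over all models of
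$$\varepsilon\sum_{E,E'}\nu(E)\,\mu(E')\ \check E\cdot\check E'.$$
In particular, $\langle\nu,\operatorname{ord}_E\rangle=\varepsilon\,\nu(\check E)$.

**Definition 2.** Set $\alpha(\nu)=\langle\nu,\nu\rangle$ and $V=\{\nu\in\mathcal V:0<\alpha(\nu)<\infty\}$. For $\mu\in V$, set $t(\nu|\mu)=\langle\nu,\mu\rangle/\alpha(\mu)$. The **angular distance** on $V$ is
$$\rho(\nu,\mu)=\varepsilon\log\big(t(\nu|\mu)\,t(\mu|\nu)\big).$$
A **skeleton** is a graph $\Gamma_X$ in the local setting. In the affine setting it is a truncated graph $\{\nu\in\Gamma_X:\alpha(\nu)\ge\eta\,\nu(H)^2\}$, with $0<\eta<1$.

The following facts are known. For the local setting see [GR21, §§1–2] and, in arbitrary characteristic, [GGPR19]. For the affine setting they follow from the description of the tree at infinity in [FJ07, Appendix A] and [Jo15, §9].

**Proposition 3.**

1. *The set $V$ contains all quasimonomial points in the local setting, and it contains $-\deg$ in the affine one. If $\mu\in V$, then $\nu\in V$ if and only if $\nu/\mu$ is bounded between two positive constants on $R^\circ$.*
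2. *Let $\mu\in V$, and let each of $\nu,\xi$ be divisorial or in $V$. Then $\langle\mu,\xi\rangle>0$ and*
$$\varepsilon\,\langle\nu,\xi\rangle\le\varepsilon\,t(\nu|\mu)\,\langle\mu,\xi\rangle,\tag{1}$$
*with equality if and only if $\mu$ separates $\nu$ from $\xi$. The function $\rho$ is a distance, and $\rho(\nu,\xi)=\rho(\nu,\mu)+\rho(\mu,\xi)$ exactly when $\mu$ separates $\nu$ from $\xi$.*
3. *The space $(V,\rho)$ is arcwise connected, and divisorial points are dense in each arc. Each skeleton $\Gamma$ is a compact connected graph in it.*
4. *The natural retraction $r_\Gamma:\mathcal V\to\Gamma$ has trees as fibers, and their branch points are divisorial. The point $r_\Gamma\nu$ separates $\nu$ from every point with a different retraction. The weak closure of $V$ is $\varprojlim\Gamma$. A point $\xi$ of it lies in $V$ if and only if $r_\Gamma\xi$ stays bounded as $\Gamma$ grows, and then $\rho(r_\Gamma\xi,\xi)\to0$.*

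**Remark 4.** When the dual graphs of a singularity are trees, the equality in (1) was deduced in [GGP18] from a determinantal identity of Eisenbud and Neumann. The general statement is due to Gignac and Ruggiero. In the affine setting, $\mathcal V$ is a tree rooted at $-\deg$. Under the normalization $\nu(H)=1$, the function $\alpha$ decreases strictly along it and $\langle\nu,\mu\rangle=\alpha(\nu\wedge\mu)$. Then (1) follows from the ultrametric inequality.

Let $C\ne0$ be an effective divisor on $\operatorname{Spec}R$, with strict transform $\tilde C$ on a model. We denote by $\nu(C)$ the value of $\nu$ on Mumford's pull-back $\tilde C-\sum_E(\tilde C\cdot E)\check E$. Thus $\nu(\operatorname{div}g)=\nu(g)$.

**Lemma 5.** *Let $\nu,\mu\in V$. Every ratio $\nu(C)/\mu(C)$ lies between $t(\nu|\mu)$ and $1/t(\mu|\nu)$. Moreover, $t(\nu|\mu)$ is the infimum of $\nu/\mu$ on $R^\circ$ in the local setting, and its supremum in the affine setting.*

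*Proof.* On a high enough model, $\tilde C$ does not contain the centers of $\nu$ and $\mu$. Then
$$\nu(C)=-\varepsilon\sum_E(\tilde C\cdot E)\,\langle\nu,\operatorname{ord}_E\rangle,$$
and similarly for $\mu$. The first claim follows from (1).

Suppose that $\mu=\operatorname{ord}_E$. The divisor $\check E$ is nef; in the affine setting this holds because it is also effective. So it is a limit of ample boundary $\mathbb Q$-divisors $A$. A general section $g\in R$ of a large multiple of $A$ satisfies $\nu(g)/\mu(g)=\nu(A)/\mu(A)$, and this tends to $t(\nu|\mu)$. The general case follows by density, since (1) and the first claim show that both sides are continuous in $\mu$. ∎

## 3. Endomorphisms and the angular distance

In this section we show that $f$ does not expand $\rho$, that non-finite germs contract it uniformly near each point, and that preserving a distance is a strong constraint. We write $f_*\nu=\nu\circ f^*$, and $f\nu$ for the class of this valuation.

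### 3.1. Non-expansion

**Lemma 6.** *Assume that $f$ is finite or that the setting is affine. Let $\mu\in V$ be divisorial. Let $\mu_i$ be the valuations with $f_*\mu_i=f_*\mu$, and let $\delta_i$ be their local degrees, so that $\sum\delta_i=\delta$. Whenever $\nu$ and $f_*\nu$ are centered on the boundary,*
$$\langle f_*\nu,f_*\mu\rangle=\sum_i\delta_i\langle\nu,\mu_i\rangle+\sum_{\omega\in W}b_\omega(\mu)\langle\nu,\omega\rangle,\qquad b_\omega(\mu)>0.\tag{2}$$
*Here $W$ is a finite set of divisorial valuations, independent of $\mu$. It is empty if and only if $f$ is finite.*

*Proof.* Rescale so that $f_*\mu=\operatorname{ord}_G$, and choose a lift $\phi:X'\to X$ with $G\subset X$. The divisor $\phi^*\check G$ is supported on the boundary, so the projection formula gives
$$\phi^*\check G=\sum_E(\check G\cdot\phi_*E)\,\check E.$$
Apply $\varepsilon\nu$ to this equality. The components mapped onto $G$ give the first sum in (2).

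The only other contributions come from components mapped onto a curve $\{g=0\}$ meeting $\mathbb A^2$. These form $W$. Their coefficients are positive multiples of $-\operatorname{ord}_G(g)=-\mu(f^*g)>0$. As the boundary is connected, such a component exists exactly when the polynomial map $f$ is not proper. ∎

**Proposition 7.** *The map $f$ sends $V$ into $V$, and $\varepsilon\,t(f_*\nu|f_*\mu)\le\varepsilon\,t(\nu|\mu)$ for all $\nu,\mu\in V$. In particular $\rho(f\nu,f\mu)\le\rho(\nu,\mu)$.*

*Proof.* By Proposition 3(1), the first claim needs to be checked at one point only. In the affine setting, (2) gives $\alpha(f_*\mu)>0$ for $\mu=-\deg$.

In the local setting, let $\mu$ be divisorial. Then $f_*\mu$ is discrete. If its residue field were $k$, we would get an injective local homomorphism $R\to k[[z]]$. It would be finite because $R$ is complete, which contradicts $\dim R=2$. So $f_*\mu$ is divisorial.

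The inequalities follow from Lemma 5, since $f^*R^\circ\subset R^\circ$. ∎

By Proposition 3(1), the growth rate $\lambda=\lim\,(f_*^n\nu)(H)^{1/n}$ is the same for all $\nu\in V$. If $f^m$ fixes the class of $\xi\in V$, then $f^m_*\xi=\lambda^m\xi$.

### 3.2. Contraction and the case of equality

Gignac and Ruggiero proved that non-finite germs decrease $\rho$ strictly. As $V$ is not locally compact, this does not by itself give convergence. The next estimate is uniform in $\nu$. Its proof follows the classical contraction argument for positive operators (compare [Bi57]).

**Proposition 8.** *Let $f$ be a non-finite germ and let $\mu\in V$. There is $\theta\in(0,1]$ such that, for all $\nu\in V$,*
$$e^{\rho(f\nu,f\mu)}-1\le(1-\theta)\big(e^{\rho(\nu,\mu)}-1\big).$$

*Proof.* Let $C$ be a contracted curve. For $g\in R^\circ$, the multiplicity of $C$ in $\operatorname{div}f^*g$ is at least the $\mathfrak m$-adic order of $g$. By the Izumi–Rees theorem [Re89], this order is at least a constant multiple of $f_*\mu(g)$. So there is $\theta>0$, independent of $g$, such that
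$$\operatorname{div}f^*g=\theta\,\frac{f_*\mu(g)}{\mu(C)}\,C+C_g,$$
where $C_g$ is an effective real divisor. Evaluating $\mu$ gives $\mu(C_g)=(1-\theta)f_*\mu(g)$.

Set $M=e^{\rho(\nu,\mu)}$ and rescale $\nu$ so that $t(\nu|\mu)=1$. By Lemma 5, $\mu\le\nu\le M\mu$ on effective divisors. Therefore
$$\frac{f_*\nu(g)}{f_*\mu(g)}\in\theta\,\frac{\nu(C)}{\mu(C)}+(1-\theta)\,[1,M].$$
This interval does not depend on $g$. It has length $(1-\theta)(M-1)$ and lies in $[1,\infty)$. By Lemma 5, $e^{\rho(f\nu,f\mu)}$ is at most the ratio of its endpoints. ∎

**Proposition 9.** *Let $\nu,\mu$ be distinct divisorial points of $V$ with $\rho(f\nu,f\mu)=\rho(\nu,\mu)$. Then $f$ is finite, $\nu$ is the only preimage of $f\nu$, and $\alpha(f_*\nu)=\delta\,\alpha(\nu)$.*

*Proof.* Proposition 8 excludes non-finite germs, so (2) applies. By Proposition 7, both $t(\nu|\mu)$ and $t(\mu|\nu)$ are preserved. By (2), $t(f_*\nu|f_*\mu)$ is a mean, with positive weights, of the ratios $\langle\nu,\xi\rangle/\langle\mu,\xi\rangle$ for $\xi\in\{\mu_i\}\cup W$. By (1), $\mu$ separates $\nu$ from all these points.

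Symmetrically, $\nu$ separates $\mu$ from the points of $W$ and from all $\nu_j$ with $f_*\nu_j=f_*\nu$. No point can satisfy both separation conditions. So $W=\emptyset$ and $f$ is finite.

Each $\mu_i$ is joined to $\mu$ by a path avoiding $\nu$. Hence $\nu$ separates $\nu_j$ from $\mu_i$, and
$$\langle\nu_j,\mu_i\rangle=t(\nu_j|\nu)\,\langle\nu,\mu_i\rangle.$$
Summing with the weights $\delta_i$ and using $f_*\nu_j=f_*\nu$, we get $t(\nu_j|\nu)=1$.

Now (1) gives $\varepsilon\langle\nu_j,\nu_l\rangle\le\varepsilon\langle\nu,\nu_l\rangle$ for all $l$. By (2), both sides have the same weighted sum over $l$, so all these inequalities are equalities. For $l=j$ this says that $\nu$ separates $\nu_j$ from itself, that is, $\nu_j=\nu$. The last claim is then (2). ∎

## 4. Generalities on non-expanding maps

In this section we describe the orbits $\nu_n=f^n\nu$ in $V$. Apart from Corollary 11, we use only Proposition 3 and the fact that $f$ does not expand $\rho$. For a skeleton $\Gamma$ with retraction $r$, Proposition 3 gives
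$$\rho(\nu,\mu)=\rho(\nu,r\nu)+\rho(r\nu,\mu)\qquad\text{if } r\mu\ne r\nu.\tag{3}$$
In particular, $r$ is non-expanding.

### 4.1. Periodic points

Set $\Omega_\Gamma=\bigcap_n(r\circ f)^n(\Gamma)$. This set is non-empty, compact and connected, and $r\circ f$ maps it onto itself. A surjective non-expanding self-map of a compact metric space is an isometry. So, for distinct $x,y\in\Omega_\Gamma$, formula (3) yields
$$\rho(x,y)\ge\rho(fx,fy)=\rho(fx,rfx)+\rho(x,y)+\rho(rfy,fy).$$
Thus, if $\Omega_\Gamma$ is not a point, it is a finite graph which $f$ itself maps isometrically onto itself.

Suppose that this graph is not a circle without periodic points. Then some iterate of $f$ preserves each edge with its orientation. An increasing isometry of an arc is the identity, since its orbits converge. We obtain:

$(*)$ *Either $\Omega_\Gamma$ is a point, or all its points are periodic under $f$, or it is a circle on which $f$ is an isometry conjugate to an irrational rotation.*

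**Proposition 10.** *One of the following holds:*

1. *$f$ has a periodic point in $V$;*
2. *$f$ acts on a circle of some skeleton as an isometry conjugate to an irrational rotation;*
3. *all orbits in $V$ converge weakly to one point outside $V$.*

*Proof.* Assume that (1) and (2) fail. By $(*)$, each $\Omega_\Gamma$ is a point $x_\Gamma$, with $r_\Gamma fx_\Gamma=x_\Gamma\ne fx_\Gamma$.

Let $\Gamma\subset\Gamma'$, and write $x=x_\Gamma$ and $x'=x_{\Gamma'}$. If $r_\Gamma x'\ne x$, then (3) gives
$$\rho(fx,fx')=\rho(fx,x)+\rho(x,fx')>\rho(x,x'),$$
which is impossible. So the points $x_\Gamma$ define a point $\xi$ of the weak closure of $V$. If $\xi$ were in $V$, letting $\Gamma'$ grow in $r_\Gamma fx_{\Gamma'}=x_\Gamma$ would give $f\xi=\xi$. Hence $\xi\notin V$.

Fix $\nu\in V$ and $\Gamma$, and set $s=\rho(\nu_0,\nu_1)$. Choose $\Gamma'\supset\Gamma$ with $\rho(x',x)>s$, and let $r'$ be its retraction. Whenever $r'\nu_{n+1}\ne x'$, formula (3) gives
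$$\rho(\nu_{n+1},x')+\rho(x',fx')=\rho(\nu_{n+1},fx')\le\rho(\nu_n,x').$$
So $r'\nu_n=x'$ for some $n$. Moreover, if $r'\nu_n=x'\ne r'\nu_{n+1}$, then $\rho(\nu_{n+1},x')\le\rho(\nu_n,\nu_{n+1})\le s$.

By induction, every large $n$ satisfies $r'\nu_n=x'$ or $\rho(\nu_n,x')\le s$. In both cases $r_\Gamma\nu_n=x_\Gamma$. Therefore $\nu_n\to\xi$ weakly. ∎

**Corollary 11.** *Let $f$ be a non-finite germ. All orbits in $V$ converge weakly to one point. If $f$ fixes a point $\xi\in V$, for instance a quasimonomial one, then $\rho(\nu_n,\xi)\to0$ exponentially fast for every $\nu\in V$.*

*Proof.* Proposition 8 excludes case (2) of Proposition 10, and shows that a periodic point is fixed. Apply it with $\mu=\xi$. ∎

### 4.2. Bounded orbits

A point $y$ is **recurrent** if $\liminf_j\rho(f^jy,y)=0$. A **periodic tripod** consists of three arcs of periodic points, issuing in distinct directions from a divisorial point whose curve is rational. A sequence in a metric space is **asymptotically limit periodic** if, for each $\eta>0$, it is eventually within $\eta$ of some periodic sequence.

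**Lemma 12.** *Let $\xi\in V$ be fixed and let $y\in V$ be recurrent.*

1. *Every point $z\ne y$ which separates $y$ from $\xi$ is periodic.*
2. *If $\xi$ and $y$ are quasimonomial and $y$ is not periodic, then $y$ is a limit of periodic points and $f$ has a periodic tripod.*

*Proof.* The sequence $\rho(\xi,f^jy)$ is non-increasing, hence constant by recurrence.

**Point 1.** We have
$$\rho(\xi,f^jz)+\rho(f^jz,f^jy)\le\rho(\xi,z)+\rho(z,y)=\rho(\xi,f^jy).$$
So $f^jz$ separates $f^jy$ from $\xi$, and $\rho(\xi,f^jz)=\rho(\xi,z)$. Choose $j\ge1$ with $\rho(f^jy,y)<\rho(z,y)$. Then $z$ does not separate $y$ from $f^jy$, so $z$ too separates $f^jy$ from $\xi$. The points separating a given pair are linearly ordered, and are determined by their distance to $\xi$. Hence $f^jz=z$.

**Point 2.** Take a skeleton $\Gamma$ containing $\xi$ and $y$. If the orbit of $y$ stayed in $\Gamma$, both points would lie in $\Omega_\Gamma$, and $y$ would be periodic by $(*)$. So some iterate $y'$ lies outside $\Gamma$. It is recurrent, and by point 1 the arc $[ry',y')$ consists of periodic points. Thus $y'$ and its iterates are limits of periodic points, and so is $y$.

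Choose an iterate $y''$ of $y'$ with $0<\rho(y',y'')<\rho(y',ry')$. The arcs from $ry'$ to $y'$ and to $y''$ share a non-trivial initial segment. Since $y'$ and $y''$ are equidistant from $\xi$, these arcs part at a point $z$ different from both. The three arcs issuing from $z$ consist of periodic points, apart from $y'$ and $y''$. The point $z$ is divisorial. Its curve is rational, since $z\notin\Gamma$ is obtained by blowing up points. ∎

**Proposition 13.** *Assume that $f$ has a periodic point in $V$. Let $\nu\in V$ be such that $(\nu_n)$ converges weakly along no arithmetic progression. Then, for every skeleton $\Gamma$, the sequence $(r_\Gamma\nu_n)$ is asymptotically limit periodic. It is eventually periodic unless $f$ has a periodic tripod.*

*Proof.* Treating residue classes separately, we may replace $f$ by an iterate. So assume that $f$ fixes $\xi\in V$. The distances $\rho(\xi,\nu_n)$ decrease to a limit $L$. For each skeleton $\Gamma$, with retraction $r$, set
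$$\ell_\Gamma=\limsup\rho(\xi,r\nu_n),$$
and choose a limit point $y=y_\Gamma$ of $(r\nu_n)$ with $\rho(\xi,y)=\ell_\Gamma$. Since $\nu_n\not\to\xi$, we have $y\ne r\xi$ for all large $\Gamma$. It suffices to treat these skeleta.

Let $\eta>0$. Along a subsequence with $r\nu_n\to y$, formula (3) gives $\rho(y,\nu_n)\to L-\ell_\Gamma$. So there are arbitrarily large $n_0$ such that
$$\rho(f^jy,\nu_{n_0+j})\le L-\ell_\Gamma+\eta\qquad\text{for all }j\ge0.\tag{4}$$
For large $n$ we have $\rho(r\nu_n,\nu_n)\ge L-\ell_\Gamma-\eta$. Hence
$$\rho(w,\nu_n)\ge\rho(w,r\nu_n)+L-\ell_\Gamma-\eta\qquad\text{if }rw\ne r\nu_n.\tag{5}$$
Together, these inequalities give
$$\rho(rf^jy,\ r\nu_{n_0+j})\le2\eta\qquad\text{for all }j\ge0.\tag{6}$$

**The point $y$ is recurrent.** Choose a large $j$ with $\rho(r\nu_{n_0+j},y)\le\eta$. Then $z=rf^jy$ is within $3\eta$ of $y$, so $z\neq r\xi$ if $\eta$ is small. By (3),
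$$\rho(f^jy,z)=\rho(\xi,f^jy)-\rho(\xi,z)\le3\eta.$$
Hence $\rho(f^jy,y)\le6\eta$.

If $\xi$ is not quasimonomial, Lemma 12(1) shows that $r\xi$ is periodic, and we start again with $r\xi$ in place of $\xi$. So we may assume that $\xi$ is quasimonomial. By Lemma 12(2), $y$ is periodic or a limit of periodic points. Its orbit is therefore a uniform limit of periodic orbits, and (6) proves the first claim.

**The case without periodic tripod.** Now every $y_\Gamma$ is periodic. Suppose that $\ell_{\Gamma'}>\ell_\Gamma$ for some $\Gamma'\supset\Gamma$. Take $2\eta<\ell_{\Gamma'}-\ell_\Gamma$, and compare (4) for $\Gamma'$ with (5) for $\Gamma$. This gives $r\nu_{n_0+j}=rf^jy_{\Gamma'}$ for all $j$, so $(r\nu_n)$ is eventually periodic.

Otherwise $\ell_{\Gamma'}\le\ell_\Gamma$ for all $\Gamma'\supset\Gamma$. Modulo the period of $y$, some class contains indices $n_0$ as above for arbitrarily small $\eta$. By (6), $r\nu_n\to y$ along this class. Along it, we also have
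$$\rho(r_{\Gamma'}\nu_n,r\nu_n)=\rho(\xi,r_{\Gamma'}\nu_n)-\rho(\xi,r\nu_n)\longrightarrow0$$
for every $\Gamma'\supset\Gamma$. So $\nu_n\to y$ weakly along an arithmetic progression, against our hypothesis. ∎

## 5. The growth of iterates

In this section we translate the previous alternatives into statements about numbers. From now on $\nu\in V$ is a quasimonomial valuation, $\nu_n=f_*^n\nu$ is not rescaled, $D$ is a boundary divisor, and
$$a_n=\nu_n(D).$$
For $D=H$ this is the attraction rate $\nu(f^{n*}\mathfrak m)$ in the local setting. For $D=H$ and $\nu=-\deg$ it is $\deg f^n$.

### 5.1. Convergent orbits and tripods

The recurrences which we obtain have the form
$$a_{n+2m}=A\,a_{n+m}+B\,a_n\qquad(n\gg0),\quad m\ge1,\quad A,B\in\mathbb Z.\tag{7}$$
Two elementary observations will be used.

**(G)** *If both $(a_n)$ and $(\nu_n(H))$ are eventually multiplied by a constant $\Lambda$ when $n$ increases by $m$, then (7) holds.* Indeed, $\mathbb Z[\Lambda]$ then embeds additively in the value group of $\nu$, which is free of rank at most $2$. So $\Lambda$ is an algebraic integer of degree at most $2$.

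**(M)** *Let $P$ be a closed point of a boundary component $E$, let $(u,v)$ be coordinates at $P$ with $E=\{u=0\}$, and let $h\in K^*$. On a high enough model, every valuation $\mu$ centered at the point $P$ of the strict transform of $E$ satisfies*
$$\mu(h)=i\,\mu(u)+j\,\mu(v),\qquad i=\operatorname{ord}_Eh,\quad j=\operatorname{ord}_P\big(u^{-i}h|_E\big).$$
Indeed, after blowing up $P\in E$ sufficiently many times, $h$ becomes $u^iv^j$ times a unit.

The proof of the next lemma follows the local analysis of [FJ11] and [GR14].

**Lemma 14.** *If $(\nu_n)$ converges weakly along an arithmetic progression, then (7) holds.*

*Proof.* Let $F=f^m$ and $\mu_n=\nu_{n_0+mn}\to\xi$. We have $a_{n_0+mn+i}=\mu_n(f^{i*}D)$. Let $\mathcal D$ be the finite set formed by $H$, $F^*H$ and the divisors $f^{i*}D$ for $0\le i<m$.

**The limit is not quasimonomial.** First, $\xi$ is not attached to a curve $C$ contracted by $F$. Otherwise $\mu_n(C)/\mu_n(H)\to\infty$, and for each $g\in R^\circ$,
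$$\mu_{n+1}(g)=\operatorname{ord}_C(F^*g)\,\mu_n(C)+O(\mu_n(H)).$$
So $\mu_{n+1}(g)/\mu_{n+1}(H)$ would have a finite limit, even for $g$ vanishing on $C$, where $\xi(g)=\infty$.

Hence, on some model, the center of $\xi$ lies on one boundary component $E$ and on no other component of the divisors of $\mathcal D$. For large $n$, the valuation $\mu_n$ is then proportional to $\operatorname{ord}_E$ on $\mathcal D$, and (G) applies.

In the remaining cases, passing to the limit gives $F_*\xi=\Lambda\xi$, where $\Lambda=\lim\mu_{n+1}(H)/\mu_n(H)$. We have $\Lambda\ge1$, since $\mu_n(H)$ is bounded below.

**The limit is irrational.** Let $\xi$ be monomial in the coordinates $(u,v)$. On a high enough model, $F^*u$, $F^*v$ and the local equations of the divisors of $\mathcal D$ are Laurent monomials in $u,v$ times units at the center of $\xi$. For large $n$, the vector $(\mu_n(u),\mu_n(v))$ therefore evolves by a fixed integer matrix, and the values of $\mu_n$ on $\mathcal D$ are fixed linear forms in it. The Cayley–Hamilton theorem gives (7).

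**The limit is divisorial.** Let $E$ be its curve. A lift of $F$ induces a map $\psi:E\to E$. For large $n$, the center $P_n$ of $\mu_n$ lies on $E$, and $P_{n+1}=\psi(P_n)$. If $P_n$ is the generic point, or if the $P_n$ are pairwise distinct, then $\mu_n$ is eventually proportional to $\operatorname{ord}_E$ on $\mathcal D$, and (G) applies. Otherwise we replace $m$ by a multiple so that $P_n$ is eventually constant. By (M), we conclude as in the irrational case. ∎

**Lemma 15.** *If $f$ has a periodic tripod, then $p>0$, the map $f$ is finite, and $\delta=\lambda^2$ is a power of $p$.*

*Proof.* Let $\operatorname{ord}_E$ be the center of the tripod. Choose an iterate $F=f^m$ which fixes it and one further point on each arc. Shortening the arcs, we may assume that they lie in a fiber of a retraction, as they do in Lemma 12. They are then fixed pointwise, because a point separating two fixed points is fixed.

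Set $\Lambda=\lambda^m$, so that $F_*\mu=\Lambda\mu$ on these arcs. Proposition 9, applied to $F$, shows that $F$ is finite and that $\delta^m=\Lambda^2$. So $f$ is finite. As it is not invertible and $R$ is normal, $\Lambda>1$.

The ramification index of $F$ along $E$ is $\Lambda$. Hence the induced map $\psi:E\to E$ has degree at most $\delta^m/\Lambda=\Lambda$.

Let $P\in E$ be one of the three directions, with coordinates $(u,v)$ as in (M). It is fixed by $\psi$. For $\mu$ on the corresponding arc and close to $\operatorname{ord}_E$,
$$\Lambda\,\mu(v)=\mu(F^*v)=\operatorname{ord}_P(v\circ\psi)\,\mu(v).$$
So $\psi$ has degree $\Lambda$ and three totally ramified fixed points. Place them at $0,\infty,1$ on $E\simeq\mathbb P^1$. Then $\psi(w)=w^\Lambda$ and $w^\Lambda-1=(w-1)^\Lambda$. This forces $p>0$ and $\Lambda$ to be a power of $p$. Hence $\delta$ is a power of $p$ as well. ∎

Only the tripods produced by Lemma 12, which lie in a fiber of a retraction, are used below.

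### 5.2. The main theorem

**Theorem 16.** *Let $f$ be as in Definition 1, let $\nu\in V$ be quasimonomial and let $D$ be a boundary divisor. The sequence $a_n=(f_*^n\nu)(D)$ satisfies at least one of the following statements.*

- **(a)** *It obeys a recurrence of the form (7).*
- **(b)** *The setting is local, $f$ is finite and $\delta=\lambda^2$. The action of $f$ on a cycle of a dual graph is conjugate to the rotation by some $\vartheta\notin\mathbb Q$. For large $n$ we have $a_n=\lambda^n\Phi(n\vartheta)$, where $\Phi$ is continuous on $\mathbb R/\mathbb Z$.*
- **(c)** *We have $p>0$, the map $f$ is finite, and $\delta=\lambda^2$ is a power of $p$. The sequence $a_n/\lambda^n$ is asymptotically limit periodic.*

*Proof.* By Lemma 14, we may assume that $(\nu_n)$ converges weakly along no arithmetic progression. By Corollary 11, $f$ is then finite or the setting is affine. So $f^*H$ is a boundary divisor. Fix a model $X$ carrying $D$, $H$ and $f^*H$. Proposition 10 leaves two cases.

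**There is a periodic point.** The orbit is bounded, so all the points $r_X\nu_n$ lie in one skeleton $\Gamma$, and the same holds on every higher model.

If $(r_X\nu_n)$ is eventually periodic in $\Gamma$, then so are the ratios $\nu_{n+1}(H)/\nu_n(H)$ and $a_n/\nu_n(H)$. Then (G) gives (a).

Otherwise, Proposition 13 provides a periodic tripod, and Lemma 15 gives the first part of (c). Choose a divisorial point $\xi$ of period $m$, and enlarge $X$ so that it carries $\xi$. Then
$$a_n=t(\nu_n|\xi)\ \Psi(r_X\nu_n),\qquad\text{where }\Psi(z)=z(D)/t(z|\xi).$$
The function $\Psi$ is continuous on $\Gamma$. For each $i$, the sequence
$$\lambda^{-mn}\,t(\nu_{mn+i}|\xi)=t(f_*^{mn}\nu_i\,|\,f_*^{mn}\xi)$$
is monotone by Proposition 7 and bounded by Lemma 5, so it converges. Proposition 13 now completes the proof of (c).

**There is an irrationally rotated circle $\mathcal C$.** The setting is local, because dual graphs at infinity are trees. We may assume that $\mathcal C\subset\Gamma_X$. By Proposition 9 and continuity, $\alpha(f_*x)=\delta\,\alpha(x)$ on $\mathcal C$. Since $x(H)^2/\alpha(x)$ is bounded above and below on $\mathcal C$, we get $\lambda^2=\delta$. Proposition 9 also shows that no point outside $\mathcal C$ is sent by an iterate of $f$ to a divisorial point of $\mathcal C$.

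Take a path $\gamma$ from $\nu$ to $\mathcal C$ which meets $\mathcal C$ only at its endpoint $x$. For large $n$, the point $f^nx$ is interior to an edge of $\Gamma_X$. Suppose that $r_X\circ f^n\gamma$ were not constant. Its image would contain a segment of this edge, and so would $f^n\gamma$, by Proposition 3(4). This is impossible, since the segment contains infinitely many divisorial points.

Hence $r_X\nu_n=c_n\,f_*^nx$ for large $n$, with $c_n>0$. Evaluating on $f^*H$ and on $H$ gives $c_{n+1}=c_n$. So $a_n/\lambda^n$ is eventually a constant multiple of the continuous function $z\mapsto z(D)/\sqrt{\alpha(z)}$, evaluated at $f^nx$. This is (b). ∎

**Remark 17.** In characteristic zero, case (c) disappears. One recovers the recurrence theorems of [FJ11] and [GR21] for non-invertible maps, apart from the identification of the singularities in (b) with cusps.

## 6. Wild examples and perspectives

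In this section we show that case (c) really escapes all recurrences, in every positive characteristic and in both settings.

### 6.1. The counterexamples

Let $q>1$ be a power of $p$. Recall that $n_p$ is the largest power of $p$ dividing $n$.

**Theorem 18.**

1. *Let $c\in\mathbb F_q\setminus\{1\}$ and $f=(x^q+cx,\ y^q+x^{q-1}y+x^{q+1})$. Then*
$$\deg f^n=q^n+q^{\,n-n_p}\qquad(n\ge1).$$
2. *Let $c\in k$ and $f=(x^q+cx^{2q+1},\ y^q+x^{q-1}y+x^{q-1})$. Then the order of $f^n$ at the origin is*
$$q^n-q^{\,n-n_p}\qquad(n\ge1).$$

*These maps are separable when $c\ne0$. In both cases the generating series has the circle $|z|=1/q$ as a natural boundary. In particular the sequence obeys no linear recurrence, even with polynomial coefficients.*

*Proof.* Write $f^n=(x_n,y_n)$ and $w_n=y_n/x_n$. Let $\tau$ be the $\mathbb F_q$-linear operator $h\mapsto h^q$. For $b\in\mathbb F_q\setminus\{1\}$, set
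$$S_{n,b}(\tau)=\frac{(\tau+1)^n-(\tau+b)^n}{1-b}.$$
Since $(\tau+b)^n=(\tau^{n_p}+b^{n_p})^{n/n_p}$, this polynomial has degree exactly $n-n_p$.

**Point 1.** We have $x_n=(\tau+c)^nx$, which has degree $q^n$, and
$$w_{n+1}=\frac{w_n^q+w_n+x_n}{1+c\,x_n^{1-q}}.$$
By induction $\deg w_n\le q^{n-1}$. If $c\ne0$, then $q\ge3$, so removing the denominator changes $w_{n+1}$ by a rational function of negative degree. Such functions form an additive group stable under $\tau$. Modulo this group,
$$w_n\equiv(\tau+1)^nw_0+S_{n,c}(\tau)\,x.$$
The first term has degree at most $0$, and the second has degree $q^{n-n_p}$. So $\deg y_n=q^n+q^{n-n_p}$.

**Point 2.** Now $\operatorname{ord}x_n=q^n$. Setting $s_n=1/x_n$, we have
$$s_{n+1}=\frac{s_n^q}{1+c\,x_n^{q+1}},\qquad w_{n+1}=\frac{w_n^q+w_n+s_n}{1+c\,x_n^{q+1}}.$$
By induction $\operatorname{ord}w_n\ge-q^{n-1}$. So the denominators may be removed modulo functions of positive order, and
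$$w_n\equiv(\tau+1)^nw_0+S_{n,0}(\tau)\,s_0.$$
Hence $\operatorname{ord}w_n=-q^{n-n_p}$ and $\operatorname{ord}y_n=q^n-q^{n-n_p}$.

The Jacobian determinants are $c\,x^{q-1}$ and $c\,x^{3q-1}$ respectively, which proves the claim about separability.

**The natural boundary.** It suffices to consider $B(z)=\sum_{n\ge1}q^{-n_p}z^n$ on the unit disc. Put $\gamma_0=q^{-1}$, and $\gamma_i=q^{-p^i}-q^{-p^{i-1}}<0$ for $i\ge1$. Then
$$B(z)=\sum_{i\ge0}\gamma_i\,\frac{z^{p^i}}{1-z^{p^i}}.$$
Let $\zeta\in\mathbb C$ be a root of unity of order $p^j>1$. By dominated convergence,
$$\lim_{s\to1^-}(1-s)B(s\zeta)=\sum_{i\ge j}\gamma_i\,p^{-i}<0.$$
So the singular points of $B$ are dense in the unit circle. ∎

**Example 19.** Over $\mathbb F_2$, the iterates of $(x^2,\ y^2+xy+x^3)$ have degrees
$$3,\ 5,\ 12,\ 17,\ 48,\ 80,\ 192,\ 257,\ \dots$$

**Remark 20.** The stability theorem of [GR21] provides, over $\mathbb C$, arbitrarily high models on which $(f^{N+n})^*=(f^N)^*(f^*)^n$ on boundary divisors, for some $N$ and all $n$. By the Cayley–Hamilton theorem, such a relation implies a recurrence. So the maps of Theorem 18 have no such model dominating $\mathbb P^2$, respectively the blow-up of the origin.

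**Remark 21.** The polynomials $(\tau+1)^n-\tau^n$ go back to Lech's counterexample [Le53] to the Skolem–Mahler–Lech theorem in characteristic $p$. A dependence on $n_p$ is also familiar from the counting of periodic points, see [Br12] and [BC18].

### 6.2. Some questions

1. *Which singularities occur in case (b) of Theorem 16 when $p>0$?*
2. *In case (c), is $a_n/\lambda^n$ asymptotic, on suitable arithmetic progressions, to a $p$-adically continuous function of $n$?*
3. *Is the series $\sum a_nz^n$ always either rational or bounded by a natural boundary?*
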